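\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{{\mathbb R}}
\newcommand\mm{\underline{m}}
\newcommand\MM{\overline{m}}
\numberwithin{equation}{section}

\begin{document}

\title[On the region of existence]
{On the Region of Existence for a System of $p$-$q$-Laplacians: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35J70, Secondary 35J60}
\keywords{$m$-Laplacian, Pohozaev identity, shooting method.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cl\'ement,
Garc\'{\i}a-Huidobro, Guerra and Man\'asevich on positive solutions of
$$-\Delta_p u=v^\delta,\quad -\Delta_q v=u^\mu\quad\mbox{in } B,\qquad
u=v=0\quad\mbox{on }\partial B,$$
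where $B$ is a ball in $\RR^N$. Their nonlocal Pohozaev function is replaced by a local
one. A single argument then covers both cases of the theorem, and the case $p<2<q$ as
well. The same function yields their nonexistence theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B=\{x\in\RR^N:|x|<R\}$, $N\ge2$, and let $p,q>1$ and $\delta,\mu>0$. This note
concerns the problem
\begin{equation}\tag{$S_R$}
\begin{gathered}
-\Delta_p u=v^\delta,\quad -\Delta_q v=u^\mu,\quad u,v>0\quad\mbox{in }B,\\
u=v=0\quad\mbox{on }\partial B,
\end{gathered}
\end{equation}
where $\Delta_m u={\rm div}(|\nabla u|^{m-2}\nabla u)$. All solutions will be radial, so
that the equations read
\begin{equation}\label{ode}
\begin{gathered}
-(r^{N-1}|u'|^{p-2}u')'=r^{N-1}v^\delta,\\
-(r^{N-1}|v'|^{q-2}v')'=r^{N-1}u^\mu .
\end{gathered}
\end{equation}
A solution is \emph{regular} if it is $C^2$ for $r>0$ and $C^1$ up to $r=0$, with
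$u'(0)=v'(0)=0$. A \emph{ground state} is a regular solution of \eqref{ode} which is
positive on $[0,\infty)$. We put
$$d=\delta\mu-(p-1)(q-1),\qquad \mm=\min\{p,q\},\qquad \MM=\max\{p,q\}.$$

For $p=q=2<N$ and $d>0$, problem $(S_R)$ is solvable exactly when
$\frac1{\delta+1}+\frac1{\mu+1}>\frac{N-2}{N}$, see \cite{CFM,Mi,PV}. For general $p$ and
$q$, a region of existence was found in \cite{CMM}. Cl\'ement, Garc\'{\i}a-Huidobro,
Guerra and Man\'asevich \cite{CGGM} found another one, which reduces to the optimal region
when $p=q=2$. Our purpose is to give a simpler proof of their theorem. As in their paper,
the first step is to reduce the question to one about ground states.

\begin{proposition}\label{shoot}
If $d\neq0$ and \eqref{ode} has no ground state, then $(S_R)$ has a regular solution for
every $R>0$.
\end{proposition}

\begin{remark}
This reduction is known. For $d>0$ it is derived in \cite{CGGM} from the blow-up analysis
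and the Leray--Schauder degree computations of \cite{CMM,CFMT}. Bidaut-V\'eron and
Giacomini \cite[Theorem 1.1]{BG} proved it, for $d>0$ and $p,q<N$, by shooting in an
associated quadratic system. We also use shooting, as Serrin and Zou \cite{SZ} did for
$p=q=2$, and we take from Li \cite{Li} the idea of shooting from the closed segment
$u(0)+v(0)=1$.
\end{remark}

The exponents $p$ and $q$ will enter only through the affine functions
$$\ell_m(z)=\frac{N-m+(m-2)z}{m-1},\qquad 0\le z\le N.$$
The value $\ell_m(0)=\frac{N-m}{m-1}$ decreases with $m$, the value
$\ell_m(N)=N-\frac m{m-1}$ increases with $m$, and both equal $N-2$ at $m=2$. Hence the
largest and the smallest values taken by $\ell_p$ and $\ell_q$ on $[0,N]$ are
$$h^*=\max\{\ell_{\mm}(0),\ell_{\MM}(N)\},\qquad
h_*=\min\{\ell_{\MM}(0),\ell_{\mm}(N)\}.$$
The main result is the following.

\begin{theorem}\label{exist}
Let $p,q>\frac{2N}{N+1}$ and $d\ne0$. If
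\begin{equation}\label{sub}
\frac1{\delta+1}+\frac1{\mu+1}>\frac{h^*}{N},
\end{equation}
then $(S_R)$ has a regular solution for every $R>0$. In particular, such a solution
exists if $d>0$ and either
\begin{enumerate}
\item $\dfrac{2N}{N+1}<p,q\le2$ \ and \
$\dfrac1{\delta+1}+\dfrac1{\mu+1}>\dfrac{N-\mm}{N(\mm-1)}$, \ or
\medskip
\item $2\le p,q<N$ \ and \
$\dfrac1{\delta+1}+\dfrac1{\mu+1}>\dfrac{N(\MM-1)-\MM}{N(\MM-1)}$.
\end{enumerate}
\end{theorem}

Cases (1) and (2) make up \cite[Theorem 1.5]{CGGM}. They follow from the first assertion
because $h^*=\ell_{\mm}(0)$ when $\MM\le2$, and $h^*=\ell_{\MM}(N)$ when $\mm\ge2$.

\begin{remark}
The proof in \cite{CGGM}, the only one we know of, excludes ground states by means of a
Pohozaev function containing four integrals over $(r,\infty)$. Its monotonicity is
obtained by differentiating two auxiliary functions. Its finiteness and its limit at
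infinity rest on decay estimates from \cite{CMM,CFMT} and on inequalities for the decay
rates. Each of these steps is carried out separately in cases (1) and (2).

We keep from \cite{CGGM} the leading term of that function, called $M$ below, and the
observation that the weights $r^{k-2}|u'|^{p-2}$ and $r^{k-2}|v'|^{q-2}$ are monotone for
a suitable $k$. We make two changes. First, we take the weights out of the integrals, which
can then be evaluated. The resulting function is local, and one differentiation shows that
it is monotone (Lemma \ref{poh}). Second, we bound $M$ by a power of itself
(Lemma \ref{est}), so that the decay rates of $u$ and $v$ are never needed. For $p=q=2$
our function is the classical one of \cite{Mi}, with its terms grouped as in \cite{BG}.
\end{remark}

The same two lemmas give a companion result, which is not used in the proof of Theorem
\ref{exist}.

\begin{theorem}\label{nonexist}
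If
\begin{equation}\label{super}
\frac1{\delta+1}+\frac1{\mu+1}\le\frac{h_*}{N},
\end{equation}
then $(S_R)$ has no radial solution, regular or not. That is, no $(u,v)\in(C^1(0,R])^2$
which is positive and satisfies \eqref{ode} on $(0,R)$ has $u(R)=v(R)=0$.
\end{theorem}

Since $h_*=\ell_{\MM}(0)$ when $\mm\ge2$, and $h_*=\ell_{\mm}(N)$ when $\MM\le2$, this
covers both regions of \cite[Theorem 1.7]{CGGM}.

Section \ref{sec2} contains the two lemmas and the proofs of the theorems. Proposition
\ref{shoot} and a borderline case of Theorem \ref{nonexist} are treated in the appendix.
No result from the references is used in the proofs.

\section{A local Pohozaev identity and proof of the main results}\label{sec2}

In the two lemmas, $(u,v)$ is a positive solution of \eqref{ode} on $(0,R)$,
$0<R\le\infty$, with $u',v'<0$. We write
$$a=\frac1{\delta+1},\qquad b=\frac1{\mu+1},\qquad
U=r^{N-1}|u'|^{p-1},\qquad V=r^{N-1}|v'|^{q-1},$$
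so that $U'=r^{N-1}v^\delta$ and $V'=r^{N-1}u^\mu$. As $v$ decreases,
$U(r)\ge\int_0^rs^{N-1}v^\delta\,ds\ge r^Nv(r)^\delta/N$, and likewise for $V$. Thus
\begin{equation}\label{PQ}
P:=NU-r^Nv^\delta\ge0,\qquad Q:=NV-r^Nu^\mu\ge0.
\end{equation}
For a real number $h$ we define
$$M=r^{-h}UV,\qquad \phi=\frac{r^{-h-1}U}{|u'|},\qquad \psi=\frac{r^{-h-1}V}{|v'|},$$
and
\begin{equation}\label{E}
E=M-a\psi Pv-b\phi Qu .
\end{equation}
By \eqref{PQ} we have $E\le M$. The letters $c$ and $C$ denote positive constants which
may depend on the solution but not on $r$.

\begin{lemma}\label{poh}
On $(0,R)$ we have
\begin{equation}\label{dE}
E'=\bigl(N(a+b)-h\bigr)\frac Mr-a\psi'Pv-b\phi'Qu .
\end{equation}
Moreover, $\phi',\psi'\le0$ if $h=h^*$, and $\phi',\psi'\ge0$ if $h=h_*$.
\end{lemma}

\begin{proof}
Since $P'=-\delta r^Nv^{\delta-1}v'$, we have $(Pv)'=\bigl(NU-(\delta+1)rU'\bigr)v'$. As
$\psi v'=-r^{-h-1}V$, this gives the first of the identities
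$$-a\psi(Pv)'=aN\frac Mr-r^{-h}U'V,\qquad -b\phi(Qu)'=bN\frac Mr-r^{-h}UV',$$
and the second is symmetric. Adding them to $M'=-hM/r+r^{-h}(U'V+UV')$ yields \eqref{dE}.

Next, $\phi=r^{\frac{N-p}{p-1}-h}\,U^{\frac{p-2}{p-1}}$, and similarly for $\psi$. Hence
$$\frac{r\phi'}{\phi}=\ell_p\Bigl(\frac{rU'}{U}\Bigr)-h,\qquad
\frac{r\psi'}{\psi}=\ell_q\Bigl(\frac{rV'}{V}\Bigr)-h .$$
By \eqref{PQ}, both $rU'/U$ and $rV'/V$ lie in $[0,N]$, and the signs follow.
\end{proof}

\begin{lemma}\label{est}
Let $2r<R$ and suppose that $\phi,\psi\le K$ on $[r,2r]$. Then at the point $r$
\begin{gather}
r^{-h}V\le Cv,\qquad r^{-h}U\le Cu,\label{e1}\\
r^{-h}V\le C(r^{-N}M)^a,\qquad r^{-h}U\le C(r^{-N}M)^b,\label{e2}\\
M\le Cr^h(r^{-N}M)^{a+b},\label{e3}
\end{gather}
where $C$ depends only on $K,h,N,\delta,\mu$.
\end{lemma}

\begin{proof}
Since $v(2r)>0$ and $V$ increases,
$$v(r)\ge\int_r^{2r}|v'|\,ds=\int_r^{2r}\frac{s^{-h-1}V}{\psi}\,ds\ge c\,r^{-h}V(r).$$
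Together with \eqref{PQ} this gives
$$r^{-N}M=(r^{-N}U)(r^{-h}V)\ge\frac{v^\delta}{N}\,r^{-h}V\ge c\,(r^{-h}V)^{\delta+1}.$$
These two inequalities and their symmetric counterparts are \eqref{e1} and \eqref{e2}.
The product of the inequalities in \eqref{e2} is \eqref{e3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Take $h=h^*$. Condition \eqref{sub} says that $h<N(a+b)$. Also $h<N$, because
$\ell_m(N)<N$ for all $m>1$ and $\ell_m(0)<N$ for $m>2N/(N+1)$.

By Proposition \ref{shoot} it is enough to exclude ground states, so let $(u,v)$ be one.
Integrating \eqref{ode} from $0$ shows that $u',v'<0$ for $r>0$ and that
$U\le v(0)^\delta r^N/N$. By Lemma \ref{poh}, $\phi$ and $\psi$ are nonincreasing and
$E'>0$.

We look first at the origin. Since $P(0)=0$, $P'>0$ and $h<N$,
$$0\le\psi(r)P(r)\le\int_0^r\psi P'\,ds
=\delta\int_0^rs^{N-h-1}v^{\delta-1}V\,ds\longrightarrow0\quad\mbox{as }r\to0 .$$
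In the same way $\phi Q\to0$, and $M=O(r^{2N-h})\to0$. Hence $E(0^+)=0$, and therefore
\begin{equation}\label{low}
M(r)\ge E(r)\ge E(1)>0\qquad\mbox{for }r\ge1 .
\end{equation}

On $[1,\infty)$ the weights $\phi$ and $\psi$ are bounded, so Lemma \ref{est} applies. By
\eqref{e1}, $r^{-N}M=(r^{-N}U)(r^{-h}V)$ is bounded there. We may therefore lower the
exponent $a+b$ in \eqref{e3} to $\tau=\min\{a+b,1\}$. Since $h<N\tau$, we obtain
$$M^{1-\tau}\le Cr^{h-N\tau}\longrightarrow0\quad\mbox{as }r\to\infty .$$
As $\tau\le1$, this contradicts \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Take $h=h_*$. By \eqref{super}, $0<N(a+b)\le h\le\ell_p(N)<N$. In particular $a+b<1$, and
$p,q<N$ because $\ell_{\MM}(0)\ge h>0$.

Let $(u,v)$ be a solution. If $u'\ge0$ at some point of $(0,R]$, then the strictly
decreasing function $r^{N-1}|u'|^{p-2}u'$ is at least $c$ near $0$. Then
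$u'\ge c\,r^{-(N-1)/(p-1)}$ near $0$ and $u(0^+)=-\infty$, which is absurd. Hence $u'<0$,
and likewise $v'<0$, on $(0,R]$. By Lemma \ref{poh}, $E'\le0$, so that
\begin{equation}\label{low2}
M(r)\ge E(r)\ge E(R)=M(R)>0\qquad\mbox{for }0<r<R .
\end{equation}
The weights are now nondecreasing, hence bounded on $(0,R]$, and \eqref{e3} gives
\begin{equation}\label{up2}
M^{1-a-b}\le Cr^{h-N(a+b)}\qquad\mbox{for }0<r<R/2 .
\end{equation}
If the inequality \eqref{super} is strict, then $M(0^+)=0$ by \eqref{up2}. If the solution
is regular, then $M(0^+)=0$ because $M=O(r^{2N-h})$. Either way \eqref{low2} is violated.
The remaining case, a singular solution with equality in \eqref{super}, is excluded at the
end of the appendix.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{shoot}]
Write $w_+=\max\{w,0\}$. For $\lambda\in[0,1]$ we look for continuous functions $u,v$ on
$[0,\infty)$ such that
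\begin{equation}\label{ivp}
\begin{aligned}
u(r)&=\lambda-\int_0^rs^{\frac1{p-1}}
\Bigl(\int_0^1t^{N-1}v_+(st)^\delta\,dt\Bigr)^{\frac1{p-1}}ds,\\
v(r)&=1-\lambda-\int_0^rs^{\frac1{q-1}}
\Bigl(\int_0^1t^{N-1}u_+(st)^\mu\,dt\Bigr)^{\frac1{q-1}}ds .
\end{aligned}
\end{equation}
As long as $u,v>0$, this says that $(u,v)$ is a regular solution of \eqref{ode} starting
from $(\lambda,1-\lambda)$. Every solution of \eqref{ivp} satisfies
\begin{equation}\label{bd}
u,v\le1,\qquad -r^{\frac1{p-1}}\le u'\le0,\qquad -r^{\frac1{q-1}}\le v'\le0 .
\end{equation}

We first check that \eqref{ivp} has exactly one solution. Let $0<\lambda<1$ and consider
the continuous pairs on $[0,\varepsilon]$ with $\lambda/2\le u\le\lambda$ and
$(1-\lambda)/2\le v\le1-\lambda$. For these, $u$, $v$ and the inner integrals in
\eqref{ivp} stay in a compact subset of $(0,\infty)$, where all powers are Lipschitz. So
for small $\varepsilon$ the right side of \eqref{ivp} is a contraction of this set, which
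by \eqref{bd} contains every solution. For $r\ge\varepsilon$, \eqref{ode} is a smooth
first order system for $(u,v,U,V)\in(0,\infty)^4$ in which $U$ and $V$ increase. By
\eqref{bd} the solution continues uniquely, either for all $r$ or up to a first zero
$\rho$ of $u$ or $v$. For $\lambda\in\{0,1\}$ we put $\rho=0$. If, say, $u(\rho)=0$, then
necessarily $u_+=0$ on $[\rho,\infty)$. The second line of \eqref{ivp} then defines $v$ on
$[\rho,\infty)$, and the first line defines $u$, which is indeed nonpositive there.

Call this solution $(u_\lambda,v_\lambda)$. By \eqref{bd}, the Arzel\`a--Ascoli theorem
and uniqueness, it depends continuously on $\lambda$, locally uniformly in $r$. Hence the
sets
\begin{align*}
\Lambda_0&=\{\lambda:\ u_\lambda(r)<0<v_\lambda(r)\mbox{ for some }r\},\\
\Lambda_1&=\{\lambda:\ v_\lambda(r)<0<u_\lambda(r)\mbox{ for some }r\}
\end{align*}
are open in $[0,1]$. They are disjoint because $u_\lambda$ and $v_\lambda$ are
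nonincreasing. Since $v_0\equiv1$ and $u_0<0$ for $r>0$, we have $0\in\Lambda_0$, and
similarly $1\in\Lambda_1$. By connectedness, some $\lambda\in(0,1)$ lies in neither set.

For this $\lambda$ both components start positive, so by \eqref{ivp} both are strictly
decreasing. As there is no ground state, one of them vanishes at a first point $\rho>0$.
The other vanishes at $\rho$ too, since otherwise $\lambda\in\Lambda_0\cup\Lambda_1$. Thus
$(u_\lambda,v_\lambda)$ is a regular solution of $(S_\rho)$. Finally, as $d\ne0$, there are
$\alpha,\beta$ with
$$(p-1)\alpha+p=\delta\beta,\qquad (q-1)\beta+q=\mu\alpha,$$
and for $t=\rho/R$ the pair $(t^\alpha u_\lambda(tr),t^\beta v_\lambda(tr))$ is a regular
solution of $(S_R)$.
\end{proof}

The proof of Theorem \ref{exist} is now complete. It remains to settle the case left open
in Theorem \ref{nonexist}.

\begin{proof}[End of the proof of Theorem \ref{nonexist}]
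Let $h=h_*=N(a+b)$, and write $f\asymp g$ if $cg\le f\le Cg$ near $r=0$. By \eqref{low2}
and \eqref{up2}, $M\asymp1$. So $UV\asymp r^h$, while \eqref{e2} gives $U\le Cr^{aN}$ and
$V\le Cr^{bN}$. This proves the first two relations in
\begin{equation}\label{rates}
U\asymp r^{aN},\qquad V\asymp r^{bN},\qquad u\asymp r^{-bN},\qquad v\asymp r^{-aN},
\end{equation}
and the last two follow from \eqref{PQ} and \eqref{e1}.

The first relation says that $|u'|\asymp r^{-\kappa-1}$ with $\kappa=\ell_p(aN)-aN$.
Integrating and comparing with the third, we get $\kappa=bN$, that is, $\ell_p(aN)=h_*$.
Thus the affine function $\ell_p$ attains its minimum over $[0,N]$ at an interior point,
which forces $p=2$. Likewise $q=2$. Hence $h=N-2$ and $\phi=\psi=1$, and by \eqref{dE} and
\eqref{low2}, $E$ is a positive constant.

Let $g=r^N\min\{u^{\mu+1},v^{\delta+1}\}$ and choose $t_n\to0$ with
$g(t_n)\to\liminf_{r\to0}g(r)$. The pairs $(t_n^{bN}u(t_nr),t_n^{aN}v(t_nr))$ solve
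\eqref{ode} and have the same value of $E$. By \eqref{rates}, \eqref{ode} and the
Arzel\`a--Ascoli theorem, a subsequence converges in $C^1_{\rm loc}(0,\infty)$ to a
positive solution, again denoted by $(u,v)$, for which $E>0$ and $g\ge g(1)$ on
$(0,\infty)$. (The classification in \cite{HJZZ} rules out such a solution, but we can
argue directly.)

By symmetry we may assume $u(1)^{\mu+1}\le v(1)^{\delta+1}$. Then
$u(r)\ge u(1)r^{-bN}$, with equality at $r=1$. Comparing first and second derivatives
there, we find that at $r=1$
$$U=bNu,\qquad v^\delta=-\Delta u\le bN(N-2-bN)u=aNU .$$
Consequently, at $r=1$,
$$E=-aNUv+av^{\delta+1}+bu^{\mu+1}\le(a+b-1)v^{\delta+1}<0,$$
a contradiction.
\end{proof}

\end{document}
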